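\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}^3}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\n}{{\bf n}}

\title{\Large A short proof of strong convergence to equilibrium for the
homogeneous Boltzmann-Fermi-Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Liu and Lu on strong convergence to
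equilibrium for the spatially homogeneous Boltzmann equation for Fermi-Dirac
particles, for hard and soft potentials and at every temperature. Their complete
positivity assumption on the kernel is not needed, and for soft potentials the
convergence holds without time averaging. The proof rests on a pointwise
inequality, obtained by discarding a square, in which no term depends on the
solution at all four collision velocities. The monotonicity of the entropy then
reduces the problem to a single sequence of times.
\end{abstract}

\section{Introduction}

The Boltzmann equation for Fermi-Dirac particles, due to Nordheim \cite{N} and to
Uehling and Uhlenbeck \cite{UU}, models a dilute gas in which collisions into
occupied states are blocked. Liu and Lu \cite{LL} proved that its spatially
homogeneous solutions with general initial data converge strongly to
equilibrium, in a time-averaged sense when the potential is soft. The purpose of
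this paper is to prove their two theorems more simply. The equation is
\begin{equation*}
\frac{\partial}{\partial t}f(t,v)=Q(f)(t,v):=
\int_{\R\times\Sp}B(v-v_*,\sigma)\,\Pi(f)\dd\sigma\dd v_*,
\tag{BFD}
\end{equation*}
where $0\le f\le1$, $\Pi=\Pi^+-\Pi^-$,
\[
\Pi^+(f)=f'f_*'(1-f)(1-f_*),\qquad \Pi^-(f)=ff_*(1-f')(1-f_*'),
\]
and $f,f_*,f',f_*'$ are the values of $f$ at $v,v_*,v',v_*'$. Here
\[
u=\frac{v+v_*}2,\quad z=v-v_*,\qquad
v'=u+\frac{|z|}2\sigma,\quad v_*'=u-\frac{|z|}2\sigma .
\]
The terms of degree four in $\Pi(f)$ cancel:
\begin{equation}\label{cubic}
\Pi(f)=f'f_*'(1-f-f_*)-ff_*(1-f'-f_*').
\end{equation}
We write $\n=z/|z|$ and $\cos\theta=\n\cdot\sigma$, $\theta\in[0,\pi]$. The kernel
$B$ is a nonnegative Borel function of $|z|$ and $\cos\theta$, even in
$\cos\theta$.

Let $\Omega=\R\times\R\times\Sp$, ${\rm d}\mu={\rm d}v\dd v_*\dd\sigma$,
$\la v\ra=(1+|v|^2)^{1/2}$, and
\[
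E=\la v\ra^2+\la v_*\ra^2,\qquad
\Delta\vp=\vp'+\vp_*'-\vp-\vp_*,\qquad
M_p(g)=\|g\|_{L^1_p}=\int_{\R}|g|\la v\ra^p\dd v .
\]
The three \emph{collision symmetries}, which send $(v,v_*,\sigma)$ to
$(v_*,v,\sigma)$, $(v,v_*,-\sigma)$ and $(v',v_*',\n)$, preserve $\mu$, $|z|$, $E$
and $B$. Hence, if $0\le g\le1$ and $Bgg_*(|\vp|+|\vp'|)\in L^1(\Omega)$,
\begin{equation}\label{sym}
\int_{\R}Q(g)\vp\dd v=-\frac14\int_\Omega B\,\Pi(g)\Delta\vp\dd\mu
=\frac12\int_\Omega B\,\Pi^-(g)\Delta\vp\dd\mu .
\end{equation}
The second equality also holds on any subset of $\Omega$ defined in terms of $|z|$
and $E$.

Throughout, the initial datum satisfies $f_0\in L^1_2(\R)$, $0\le f_0\le1$ and
$M_0(f_0)>0$. We denote by $\cC$ the set of all $g\in L^1_2(\R)$ with $0\le g\le1$
and $\int(1,v,|v|^2)(g-f_0)\dd v=0$.

\medskip\noindent{\bf Definition of solutions.}
{\it Let $f:[0,\infty)\times\R\to[0,1]$ be measurable, with $f(0)=f_0$ and
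$\sup_tM_2(f(t))<\infty$. It is a mild solution of Eq.(BFD) if, for all $v$
outside a null set and all $t\ge0$, the functions $B\,\Pi^\pm(f)$ are integrable
on $[0,t]\times\R\times\Sp$ and $f(t,v)=f_0(v)+\int_0^tQ(f)(\tau,v)\dd\tau$. It is
a weak solution if, for all $\vp\in C^2_b([0,\infty)\times\R)$ and $t\ge0$, the
function $B\,\Pi(f)\Delta\vp$ is integrable on $[0,t]\times\Omega$ and
\begin{equation}\label{weak}
\int_{\R}f(t)\vp(t)\dd v-\int_{\R}f_0\vp(0)\dd v
=\int_0^t\Big(\int_{\R}f\,\partial_\tau\vp\dd v
-\frac14\int_\Omega B\,\Pi(f)\Delta\vp\dd\mu\Big){\rm d}\tau .
\end{equation}
A solution is conservative if $f(t)\in\cC$ for all $t\ge0$.}
\medskip

The assumptions on $B$ are the first three of \cite{LL}.
\begin{itemize}
\item[(A1)] $b_*,b^*$ are even Borel functions on $(-1,1)$ with $0<b_*\le b^*$,
and $\Phi_*$ is a bounded positive Borel function on $(0,\infty)$ with
$\Phi_*\ge1$ on $[1,\infty)$.
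\item[(A2)] $0\le\gamma\le1$, $\int_{\Sp}b^*(\cos\theta)\dd\sigma<\infty$, and
\[|z|^\gamma\Phi_*(|z|)b_*(\cos\theta)\le B(z,\sigma)\le(1+|z|^\gamma)b^*(\cos\theta).\]
\item[(A3)] $-4\le\gamma<0$, $\int_{\Sp}b^*(\cos\theta)\sin\theta\dd\sigma<\infty$, and
\[|z|^\gamma\Phi_*(|z|)b_*(\cos\theta)\le B(z,\sigma)\le|z|^\gamma b^*(\cos\theta).\]
\end{itemize}

With $\eta(y)=-y\log y-(1-y)\log(1-y)$, the entropy and its dissipation are
\[
S(g)=\int_{\R}\eta(g)\dd v,\qquad
D(g)=\frac14\int_\Omega B\,\Gamma\big(\Pi^+(g),\Pi^-(g)\big)\dd\mu .
\]
Here $\Gamma(x,y)=(x-y)\log(x/y)$, with $\Gamma(0,0)=0$ and $\Gamma=\infty$ if
exactly one argument vanishes. This function is convex and lower semicontinuous
on $[0,\infty)^2$. We shall use the elementary inequalities
\begin{equation}\label{elem}
(x-y)^2\le\max\{x,y\}\,\Gamma(x,y),\qquad 0\le\eta(y)\le\lambda y+e^{-\lambda}
\qquad(x,y\in[0,1],\ \lambda\ge0).
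\end{equation}
The second one, with $\lambda=\la v\ra^2$, gives
$0\le S\le M_2(f_0)+\pi^{3/2}$ on $\cC$.

As in \cite{Lu08,LL}, a weak solution $f$ is said to satisfy the \emph{entropy
inequality} if there is a measurable $q:[0,\infty)\times\Omega\to[0,1]$ such that
\begin{gather}
\begin{aligned}
0&\le\Pi^+(f,q):=f'f_*'(1-f-f_*)+q\le f'f_*',\\
0&\le\Pi^-(f,q):=ff_*(1-f'-f_*')+q\le ff_*,
\end{aligned}\label{q1}\\
S(f(t))-S(f_0)\ge\frac14\int_0^t\!\int_\Omega
B\,\Gamma\big(\Pi^+(f,q),\Pi^-(f,q)\big)\dd\mu\dd\tau\qquad\forall\,t\ge0.\label{q2}
\end{gather}

The only result on Eq.(BFD) that we use without proof is Lu's classification of
equilibria, on which \cite{LL} also relies.

\medskip\noindent{\bf Classification of equilibria} (\cite{Lu01}).
{\it Up to null sets there is exactly one $F\in\cC$ with $\Pi(F)=0$ a.e.\ on
$\Omega$. It has one of the two forms
\begin{equation}\label{equil}
F(v)=\frac{ae^{-b|v-v_0|^2}}{1+ae^{-b|v-v_0|^2}}\quad(a,b>0),\qquad\qquad
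F(v)={\bf 1}_{\{|v-v_0|\le R_0\}}.
\end{equation}}

The difficulty in proving strong convergence to $F$ is to exclude oscillations in
$v$. Lu and Wennberg \cite{LW} did this for hard potentials under the high
temperature condition $a\le1$. Liu and Lu \cite{LL} reached all temperatures by
testing the collision operator against $h=f-F$. This produces an integral of
$hh_*h'h_*'$, which has no sign in general. To give it one they assume, as their
condition (A4), that $b_*$ is completely positive, that is, a power series in
$\cos^2\theta$ with nonnegative coefficients. Later Borsoni and Lods \cite{BL}
obtained a rate of convergence for hard potentials when the quantum parameter is
small. See also \cite{soft} for moderately soft potentials and \cite{AP} for
pointwise bounds and moments. We know of no proof other than that of \cite{LL}
which covers general data at all temperatures.

We prove the following two theorems, in which $F$ is the equilibrium in $\cC$.

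\begin{theorem}\label{thm1}
Assume (A1), (A2). If $\gamma=0$, assume also that $f_0\in L^1_s(\R)$ for some
$s>2$. Then every conservative mild solution $f$ of Eq.(BFD) with initial datum
$f_0$ satisfies
\begin{equation}\label{strong}
\lim_{t\to\infty}\|f(t)-F\|_{L^1_2}=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Assume (A1), (A3), and let $f_0\in L^1_s(\R)$ with $s>2+|\gamma|$. Then Eq.(BFD)
has a conservative weak solution $f$ with initial datum $f_0$ and the following
properties.

(1) The entropy inequality \eqref{q1}--\eqref{q2} holds, and
\begin{equation}\label{bounds}
\|f(t)\|_{L^1_s}\le C(1+t),\qquad
\frac1t\int_0^t\|f(\tau)\|_{L^1_{s-|\gamma|}}\dd\tau\le C\qquad\forall\,t>0,
\end{equation}
where $C$ depends only on $b_*,b^*,\gamma,s,M_0(f_0),M_2(f_0)$ and $M_s(f_0)$.

(2) The convergence \eqref{strong} holds. In particular
$\frac1t\int_0^t\|f(\tau)-F\|_{L^1_2}\dd\tau\to0$ as $t\to\infty$.
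\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{LL}. Condition (A4) is
dropped from both, and the condition $s>4$ from the second. For soft potentials
\cite{LL} proves the averaged convergence and leaves \eqref{strong} open. The
existence and uniqueness of the solution in Theorem \ref{thm1}, which \cite{LL}
quotes from \cite{Lu01,LW}, play no role here. As in \cite{LL}, the proof gives
no rate.
\end{remark}

\begin{remark}
The main new step is Proposition \ref{key}. We keep from \cite{LL} the idea of
multiplying by $h$ and looking for a sign. However, we leave the quartic term
inside $f'f_*'(h+h_*)^2$, which is nonnegative pointwise. What remains is
coercive in the limit on the collisions with $F'+F_*'<1$. Under the condition
$a\le1$ of \cite{LW} almost all collisions are of this kind. At an arbitrary
temperature every velocity still takes part in some of them, and this is enough.
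\end{remark}

Section 2 proves one moment estimate for the whole range $-4\le\gamma\le1$.
Section 3 proves a weak continuity lemma and uses it to construct the weak
solution. Section 4 uses the same lemma to prove convergence. The Appendix
verifies three standard facts about mild solutions for our class of kernels.

\section{Moment Estimates}

To treat the two theorems together we put, for $n=1,2,\dots$,
\[
B_n=B\quad\text{under (A2)},\qquad B_n=\min\{B,n\}\quad\text{under (A3)},
\]
and let $D_n$ be the entropy dissipation for $B_n$. If $\gamma\le0$, the exponent
$s$ is the one in the theorems. If $\gamma>0$ we put $s=2-\gamma/2$. In all cases
\[
f_0\in L^1_s(\R),\qquad s\ne2,\qquad s+\gamma>2 .
\]
In this section $c,C$ are positive constants depending only on the quantities
listed after \eqref{bounds}, and so not on $n$. Let $\underline b=\min\{b_*,1\}$.
Since $|z|^2\le2E$ and $\gamma\ge-4$, both (A2) and (A3) give
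$\int_{\Sp}b^*\sin\theta\dd\sigma<\infty$ and
\begin{equation}\label{kernel}
|z|^4B_n\le CE^{2+\gamma/2}\,b^*(\cos\theta),\qquad
B_n\ge|z|^\gamma\,\underline b(\cos\theta)\quad\text{if }|z|\ge1 .
\end{equation}

The first lemma is standard (cf.\ \cite{Do,Lu01}) and is proved in the Appendix.

\begin{lemma}\label{standard}
Consider Eq.(BFD) with kernel $B_n$ and initial datum $f_0$.

(1) If $\gamma\le0$ and $f$ is a mild solution, then $M_s(f(t))$ is locally
bounded on $[0,\infty)$.

(2) Under (A3) a conservative mild solution exists.

(3) Every mild solution satisfies
$S(f(t_2))-S(f(t_1))\ge\int_{t_1}^{t_2}D_n(f(t))\dd t$ for $0\le t_1\le t_2$.
\end{lemma}

Under (A3) let $f^n$ be a solution given by part (2). Under (A2) let $f^n$ be, for
every $n$, the solution in Theorem \ref{thm1}. By part (3),
\begin{equation}\label{H}
t\mapsto S(f^n(t))\ \text{ is nondecreasing},\qquad
\int_0^\infty D_n(f^n(t))\dd t\le C .
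\end{equation}

We need two facts of collision geometry. First, $v,v',v_*,v_*'$ are the vertices
of a rectangle with sides $|v_*'-v_*|=|z|\sin(\theta/2)$ and
$|v'-v_*|=|z|\cos(\theta/2)$. Up to sign, $\Delta\vp$ is the integral over this
rectangle of a mixed second derivative of $\vp$. So for $\vp\in C^2(\R)$,
\begin{equation}\label{rect}
|\Delta\vp|\le\frac12|z|^2\sin\theta\sup_{\la w\ra^2\le E}|\partial^2\vp(w)| .
\end{equation}
Second, fix $v$ and $\sigma$. On $\{\cos\theta\le1/2\}$ the map $v_*\mapsto v'$
has Jacobian $(1-\cos\theta)/8\ge1/16$, and it is injective because
$|z|=|v'-v|^2/((v'-v)\cdot\sigma)$ (cf.\ \cite{ADVW}). Hence for all $v$ and all
$g\ge0$,
\begin{equation}\label{jac}
\int_{\{\cos\theta\le1/2\}}g'\dd v_*\dd\sigma
=\int_{\{\cos\theta\ge-1/2\}}g_*'\dd v_*\dd\sigma\le64\pi\int_{\R}g(w)\dd w .
\end{equation}

Let $\vp_s(v)=\la v\ra^s$. The next lemma is an inequality of Povzner type.

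\begin{lemma}\label{povzner}
If $s>2$, then $\Delta\vp_s\le\frac s2E^{s/2-1}|v||v_*|\sin\theta$.
\end{lemma}

\begin{proof}
The function $G(y)=(E/2+y)^{s/2}+(E/2-y)^{s/2}$ is increasing on $[0,E/2]$, with
derivative at most $\frac s2E^{s/2-1}$. Since $\la v\ra^2=E/2+|z|\,u\cdot\n$ and
$\la v'\ra^2=E/2+|z|\,u\cdot\sigma$,
\[
\Delta\vp_s=G(|z||u\cdot\sigma|)-G(|z||u\cdot\n|).
\]
Now use $|u\cdot\sigma|\le|u\cdot\n|+|u\times\n|\sin\theta$ and
$|z||u\times\n|=|v\times v_*|$.
\end{proof}

The useful term in the moment estimate comes from wide-angle collisions between a
fast and a slow particle. Both outgoing particles are then fast, so the exclusion
principle blocks few of these collisions.

\begin{lemma}\label{coercive}
There is a set $K\subset\{|z|^2>E/4\}$ on which $\Delta\vp_s$ has the sign of
$2-s$, such that
\[
\int_KB_n\Pi^-(g)|\Delta\vp_s|\dd\mu\ge cM_{s+\gamma}(g)-C\qquad\forall\,g\in\cC .
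\]
\end{lemma}

\begin{proof}
Let $\rho=M_0(f_0)$ and $r^2=2M_2(f_0)/\rho$, so that
$\int_{|v_*|\le r}g_*\dd v_*\ge\rho/2$. Put
\[
K=\{|v|\ge R,\ |v_*|\le r,\ |\cos\theta|\le1/2\}.
\]
As $R\to\infty$ we have, uniformly on $K$,
\[
\frac{|z|}{\la v\ra}\to1,\qquad\frac{E}{\la v\ra^2}\to1,\qquad
\frac{\la v'\ra}{\la v\ra}-\cos\frac\theta2\to0,\qquad
\frac{\la v_*'\ra}{\la v\ra}-\sin\frac\theta2\to0 .
\]
On $K$ both $\cos\frac\theta2$ and $\sin\frac\theta2$ lie in
$[\frac12,\frac{\sqrt3}2]$, so $\cos^s\frac\theta2+\sin^s\frac\theta2-1$ has the
sign of $2-s$ and is bounded away from zero. Thus for large $R$ the inclusion and
the sign are as stated, and by \eqref{kernel}
\[
B_n|\Delta\vp_s|\ge c\la v\ra^{s+\gamma}\,\underline b(\cos\theta),\qquad
\la v'\ra,\la v_*'\ra\ge R/3\qquad\text{on }K .
\]
Let $\beta=\int_{|\cos\theta|\le1/2}\underline b\dd\sigma>0$. We have
$\underline b\,g_*(1-g')(1-g_*')\ge\underline b\,g_*-g'-g_*'$. Applying
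\eqref{jac} to $g{\bf 1}_{\{\la\cdot\ra\ge R/3\}}$, we get for $|v|\ge R$
\[
\int_{\R\times\Sp}{\bf 1}_K\,\underline b\,g_*(1-g')(1-g_*')\dd v_*\dd\sigma
\ge\frac{\beta\rho}2-128\pi\,\frac{9M_2(f_0)}{R^2}\ge\frac{\beta\rho}4,
\]
once $R$ is fixed large enough. Multiply by $g(v)\la v\ra^{s+\gamma}$ and
integrate over $|v|\ge R$.
\end{proof}

\begin{proposition}\label{moments}
For all $n\ge1$ and $t\ge0$,
\begin{equation}\label{mom}
M_s(f^n(t))+\int_0^tM_{s+\gamma}(f^n(\tau))\dd\tau\le C(1+t).
\end{equation}
\end{proposition}

Time-averaged bounds of this kind go back to Desvillettes \cite{De}. In Case 1
below, the use of a concave function of the energy follows Mischler and Wennberg
\cite{MW}. In Case 2, the control of small relative velocities by the entropy
dissipation is an idea of Carlen, Carvalho and Lu \cite{CCL}, also used in
\cite{LL}. By cutting at $|z|^2=E/4$ and not expanding $\Pi^-$, we avoid
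estimating the cubic integrals and subdividing the range $-4\le\gamma\le0$.

\begin{proof}
Write $f=f^n$ and $M_p=M_p(f(t))$.

\smallskip\noindent{\bf Case 1:} $\gamma>0$. Here $s<2$, so $M_s\le M_2(f_0)$. Let
$\psi_N=\chi_N(\la v\ra^2)$, where $\chi_N(x)=\min\{x,N\}^{s/2}$. As $\chi_N$ is
subadditive and nondecreasing,
\[
\psi_N(v')+\psi_N(v_*')\ge\chi_N(E)\ge\max\{\psi_N(v),\psi_N(v_*)\}.
\]
So $\Delta\psi_N\ge-\min\{\psi_N(v),\psi_N(v_*)\}\ge-\la v\ra\la v_*\ra$, and
therefore $|\Delta\psi_N|\le\Delta\psi_N+2\la v\ra\la v_*\ra$. By (A2),
$\int_\Omega B_nff_*\la v\ra\la v_*\ra\dd\mu\le CM_2^2$. Since $\psi_N$ is bounded,
\eqref{sym} applies and gives
\[
\int_0^t\!\int_\Omega B_n\Pi^-(f)|\Delta\psi_N|\dd\mu\dd\tau
\le2\int_{\R}f(t)\psi_N\dd v+Ct\le C(1+t).
\]
By Fatou's lemma the same bound holds with $\vp_s$ in place of $\psi_N$. Lemma
\ref{coercive} then gives \eqref{mom}.

\smallskip\noindent{\bf Case 2:} $\gamma\le0$. Here $s>2$ and
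$\int_{\Sp}B_n\dd\sigma$ is bounded in $z$. By Lemma \ref{standard}(1) we may take
$\vp=\vp_s$ in \eqref{sym}. With $U=\{|z|^2\le E/4\}$, we find that $M_s$ is
locally absolutely continuous and
\[
\frac{{\rm d}M_s}{{\rm d}t}=\frac12\int_{\Omega\setminus U}B_n\Pi^-(f)\Delta\vp_s\dd\mu
-\frac14\int_UB_n\Pi(f)\Delta\vp_s\dd\mu=:I+J .
\]
Outside $U$, \eqref{kernel} gives $B_n\le CE^{\gamma/2}b^*$. By Lemma
\ref{povzner} and $s+\gamma>2$ we have there
\[
B_n\Delta\vp_s\le C\big(\la v\ra^{s+\gamma-1}\la v_*\ra
+\la v\ra\la v_*\ra^{s+\gamma-1}\big)b^*\sin\theta .
\]
Using this outside $K$ and Lemma \ref{coercive} on $K$, we obtain
\[
I\le-cM_{s+\gamma}+CM_{s+\gamma-1}+C .
\]
On $U$ we have $\min\{\la v\ra,\la v_*\ra\}\ge\sqrt{E/2}-|z|\ge\sqrt E/5$. So
\eqref{rect} and \eqref{kernel} give there
\[
B_n|\Delta\vp_s|^2\le CE^{s-2}|z|^4B_n\sin^2\theta
\le CE^{s+\gamma/2}b^*\sin\theta
\le C\la v\ra^s\la v_*\ra^{s+\gamma}b^*\sin\theta .
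\]
By \eqref{elem}, $\Pi(f)^2\le(ff_*+f'f_*')\Gamma(\Pi^+(f),\Pi^-(f))$. The
Cauchy-Schwarz inequality and the collision symmetries now give
\[
|J|\le C\Big(D_n(f)\int_UB_nff_*|\Delta\vp_s|^2\dd\mu\Big)^{1/2}
\le C\big(D_n(f)M_sM_{s+\gamma}\big)^{1/2}.
\]
By Young's inequality and $M_{s+\gamma-1}\le\vep M_{s+\gamma}+C_\vep M_0$ we
arrive at
\[
\frac{{\rm d}M_s}{{\rm d}t}+cM_{s+\gamma}\le C+CD_n(f)M_s .
\]
Gronwall's lemma and \eqref{H} yield \eqref{mom}.
\end{proof}

\section{Existence of Solutions}

From now on $\wto$ denotes weak-$*$ convergence in $L^\infty$. The next lemma is
a form of Lions' compactness theorem for the gain operator \cite{Li}; see
\cite{BD,Lu98} for proofs by the Fourier transform and \cite{Li,Lu08} for its
use on the cubic terms. The form we need involves no kernel.

\begin{lemma}\label{three}
Let $g_k^i\wto g^i$ in $L^\infty(\R)$ for $i=1,2,3$, and let $w_1,w_2,w_3$ be three
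different members of the list $v,v_*,v',v_*'$. Then
\[
g_k^1(w_1)\,g_k^2(w_2)\,g_k^3(w_3)\wto g^1(w_1)\,g^2(w_2)\,g^3(w_3)
\quad\text{in }L^\infty(\Omega).
\]
In particular, by \eqref{cubic}, $g_k\wto g$ implies $\Pi(g_k)\wto\Pi(g)$.
\end{lemma}

\begin{proof}
By the collision symmetries and relabelling we may assume
$(w_1,w_2,w_3)=(v,v_*,v')$. The products are uniformly bounded, so it suffices to
test them against a family with dense span in $L^1(\Omega)$. We take the functions
$\Psi(v,v_*)\phi(v')$ with $\Psi\in C_c({\mathbb R}^6)$ and $\phi\in C_c(\R)$.
Since $\sigma=2(v'-u)/|z|$ and $\la v'\ra^2\le E$, their span contains
$\Psi(v,v_*)P(\sigma)$ for every polynomial $P$ and every
$\Psi\in C_c(\{v\ne v_*\})$. Hence it is dense.

Let $d_k=\phi\,(g_k^3-g^3)$ and
$A_k(u,z)=\int_{\Sp}d_k(u+|z|\sigma/2)\dd\sigma$. The Fourier transform of $A_k$
in $u$ is $8\pi\widehat{d_k}(\xi)\sin(|z||\xi|/2)/(|z||\xi|)$, so
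\[
\int_{\R}|A_k(u,z)|^2\dd u\le\frac C{|z|^2}
\int_{\R}\frac{|\widehat{d_k}(\xi)|^2}{|\xi|^2}\dd\xi .
\]
The functions $\widehat{d_k}$ tend to zero pointwise and are bounded in
$L^\infty\cap L^2$. So the last integral tends to zero: the part $|\xi|\le L$ does
by dominated convergence, and the rest is at most $CL^{-2}$. Since $|z|^{-2}$ is
locally integrable, $A_k\to0$ in $L^2_{\rm loc}({\mathbb R}^6)$.

We may therefore replace $g_k^3$ by $g^3$ in the tested product. What is left is
the integral of $g_k^1(v)g_k^2(v_*)$ against a fixed function in
$L^1({\mathbb R}^6)$. It has the required limit because tensor products span a
dense subspace of $L^1({\mathbb R}^6)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}, existence and part (1)]\

\noindent{\bf Step 1.} Let $\delta=\min\{|\gamma|/2,1\}$. Then
$E^\delta|z|^{2+\gamma}\le2E(1+|z|^{-2}{\bf 1}_{\{|z|\le1\}})$. By \eqref{rect},
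(A3) and $0\le g\le1$, we have for all $g\in\cC$ and $\vp\in C_b^2(\R)$
\begin{equation}\label{tail}
\int_\Omega E^\delta B\,|\Pi(g)||\Delta\vp|\dd\mu
\le C\|\partial^2\vp\|_{L^\infty}\int_{{\mathbb R}^6}gg_*E^\delta|z|^{2+\gamma}\dd v\dd v_*
\le C\|\partial^2\vp\|_{L^\infty}.
\end{equation}
By \eqref{sym}, $f^n$ satisfies \eqref{weak} with kernel $B_n\le B$. So the
functions $t\mapsto\int f^n(t)\vp\dd v$ are Lipschitz, uniformly in $n$. By the
Arzel\`a-Ascoli theorem and a diagonal argument, along a subsequence
$f^n(t)\wto f(t)$ for every $t\ge0$. The average of $f(t)$ over the ball with
centre $v$ and radius $1/j$ is continuous in $(t,v)$. Its upper limit as
$j\to\infty$ gives a jointly measurable version of $f$ with values in $[0,1]$.

By \eqref{mom} and $s>2$, the convergence $f^n(t)\wto f(t)$ holds against all
functions of at most quadratic growth. So $f(t)\in\cC$. By lower semicontinuity
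and Fatou's lemma $f$ satisfies \eqref{mom}. This gives \eqref{bounds}; for $t\le1$
use $M_{s+\gamma}\le M_s$.

\smallskip\noindent{\bf Step 2.} For each $L$, $B_n\Delta\vp\to B\Delta\vp$ in
$L^1(\{E\le L\})$, by \eqref{rect} and the local integrability of
$|z|^{2+\gamma}$. By \eqref{tail} the set $\{E>L\}$ contributes $O(L^{-\delta})$ to
the integrals below, uniformly in $n$. Lemma \ref{three} therefore gives
\[
\int_\Omega B_n\Pi(f^n(t))\Delta\vp\dd\mu\to
\int_\Omega B\,\Pi(f(t))\Delta\vp\dd\mu\qquad\forall\,t\ge0 .
\]
By \eqref{tail} and dominated convergence in time, $f$ is a weak solution.

\smallskip\noindent{\bf Step 3.} Along a further subsequence,
$f^nf^n_*(f^n)'(f^n)'_*\wto q$ in $L^\infty([0,\infty)\times\Omega)$. By Lemma
\ref{three}, $\Pi^\pm(f^n)\wto\Pi^\pm(f,q)$ in this space, and $0\le q\le1$ and
\eqref{q1} hold a.e. On the exceptional null set we put $q=ff_*f'f_*'$.

The integral of a nonnegative, convex, lower semicontinuous integrand is weakly
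lower semicontinuous. Applied to $\la v\ra^2y+e^{-\la v\ra^2}-\eta(y)$, this gives
$\limsup_nS(f^n(t))\le S(f(t))$, because $M_2$ is constant on $\cC$. Applied to
$B_j\Gamma$ with $j$ fixed, and combined with Lemma \ref{standard}(3), it gives
\[
\frac14\int_0^t\!\int_\Omega B_j\Gamma\big(\Pi^+(f,q),\Pi^-(f,q)\big)\dd\mu\dd\tau
\le\liminf_{n\to\infty}\int_0^tD_n(f^n)\dd\tau\le S(f(t))-S(f_0).
\]
Letting $j\to\infty$ we obtain \eqref{q2}.
\end{proof}

\section{Convergence to Equilibrium}

Suppose first that $F$ is the second function in \eqref{equil}. For $g\in\cC$ the
function $(g-F)(|v-v_0|^2-R_0^2)$ is nonnegative and has integral zero. So
$\cC=\{F\}$ and \eqref{strong} is trivial. In the rest of this section $F$ is the
first function in \eqref{equil}.

\begin{proposition}\label{key}
Let $g_k\in\cC$ be bounded in $L^1_p(\R)$ for some $p>2$, and suppose that
$\Pi(g_k)\to0$ a.e.\ on $\Omega$. Then a subsequence of $g_k$ converges to $F$
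a.e.\ on $\R$.
\end{proposition}

\begin{proof}
Along a subsequence $g_k$ has a weak-$*$ limit. This limit lies in $\cC$ because
$p>2$, and $\Pi$ vanishes on it by Lemma \ref{three}. So it is $F$. Put
$h_k=g_k-F$ and pass to a further subsequence with $h_k^2\wto m\ge0$. Then
\begin{equation}\label{limits}
g_k\wto F,\qquad h_k\wto0,\qquad h_kg_k=h_k^2+Fh_k\wto m .
\end{equation}
It suffices to show that $m=0$, for then $h_k\to0$ in $L^2_{\rm loc}(\R)$.

We omit the index $k$. By \eqref{cubic},
\[
\Pi(g)=g'g_*'(1-F-F_*)-g'g_*'(h+h_*)-gg_*(1-g'-g_*').
\]
Multiply by $h+h_*$ and discard the term $-g'g_*'(h+h_*)^2\le0$. This gives
\begin{equation}\label{main}
(h+h_*)\Pi(g)\le(1-F-F_*)(h+h_*)g'g_*'
-\big((hg)\,g_*+g\,(hg)_*\big)(1-g'-g_*').
\end{equation}
The left side tends to zero boundedly and a.e. On the right, the factor $1-F-F_*$
is fixed, and when the other brackets are multiplied out, each term involves the
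sequences \eqref{limits} at no more than three of the four velocities. So Lemma
\ref{three} applies, and the weak-$*$ limit of \eqref{main} is
\[
0\le-(mF_*+Fm_*)(1-F'-F_*')\qquad\text{a.e.\ on }\Omega .
\]
Since $F>0$, it follows that $m(v)=0$ for a.e.\ $(v,v_*,\sigma)$ in the open set
$O=\{F'+F_*'<1\}$.

Every $v$ occurs in $O$. Indeed, take orthonormal vectors $e_1,e_2$ and put
$v_*=v+L(e_1+e_2)$, $\sigma=(e_1-e_2)/\sqrt2$. Then $v'=v+Le_1$ and
$v_*'=v+Le_2$, so $F'+F_*'<1$ for large $L$. Thus the section of $O$ at each $v$
is open and nonempty, and has positive measure. By Fubini's theorem $m=0$ a.e.
\end{proof}

We also need a Csisz\'ar-Kullback inequality (cf.\ \cite{Lu01,LW}).

\begin{lemma}\label{CK}
For all $g\in\cC$ we have $\|g-F\|_{L^1_2}^4\le C_F\big(S(F)-S(g)\big)$, where
$C_F$ depends only on $F$.
\end{lemma}

\begin{proof}
The second derivative of $\eta$ is at most $-4$, and its first derivative at $F(v)$
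equals $b|v-v_0|^2-\log a$. Hence
\[
\eta(g)\le\eta(F)+(b|v-v_0|^2-\log a)(g-F)-2(g-F)^2 .
\]
The linear term has integral zero, so $2\|g-F\|_{L^2}^2\le S(F)-S(g)$. Since
$M_2(g)=M_2(F)$ and $(F-g)_+\le F^{1/2}|g-F|^{1/2}$, H\"older's inequality gives
\[
\|g-F\|_{L^1_2}=2\int_{\R}(F-g)_+\la v\ra^2\dd v
\le2\,\|\la v\ra^2F^{1/2}\|_{L^{4/3}}\,\|g-F\|_{L^2}^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1} and of Theorem \ref{thm2}, part (2)]
We claim that
\begin{equation}\label{uniform}
\lim_{t\to\infty}\ \sup_{n\ge1}\|f^n(t)-F\|_{L^1_2}=0 .
\end{equation}
Under (A2) this is Theorem \ref{thm1}. Under (A3) it gives \eqref{strong} for the
solution of Section 3, since $f^n(t)\wto f(t)$ along a subsequence and the
$L^1_2$ norm is lower semicontinuous under this convergence.

Suppose \eqref{uniform} fails. By Lemma \ref{CK} there are $\vep>0$, indices $n_k$
and times $1\le T_k\to\infty$ with $S(f^{n_k}(T_k))\le S(F)-\vep$. By \eqref{H} and
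\eqref{mom},
\[
\frac1{T_k}\int_0^{T_k}\Big(T_kD_{n_k}(f^{n_k}(t))+M_{s+\gamma}(f^{n_k}(t))\Big){\rm d}t\le C .
\]
So there are $t_k\in[0,T_k]$ such that $g_k=f^{n_k}(t_k)$ satisfies
\[
D_{n_k}(g_k)\le C/T_k,\qquad M_{s+\gamma}(g_k)\le C,\qquad S(g_k)\le S(F)-\vep,
\]
the last by the monotonicity of the entropy. By \eqref{elem},
$\int_\Omega B_1\Pi(g_k)^2\dd\mu\le4D_{n_k}(g_k)\to0$. As $B_1>0$ a.e., we have
$\Pi(g_k)\to0$ a.e.\ along a subsequence. By Proposition \ref{key}, $g_k\to F$
a.e.\ along a further subsequence. Since $\eta\ge0$, Fatou's lemma gives
$S(F)\le\liminf_kS(g_k)\le S(F)-\vep$, a contradiction.
\end{proof}

\section{Appendix}

We prove Lemma \ref{standard}. The arguments are the usual ones (cf.\
\cite{Do,Lu01}). They are included because \cite{Lu01} treats kernels of product
form. Constants may now depend on $n$, and $Q$ has the kernel $B_n$, which
satisfies $\int_{\Sp}B_n\dd\sigma\le C\la z\ra^{\max\{\gamma,0\}}$.

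\medskip\noindent{\bf 5.1. Proof of (1).}
Let $f_0\in L^1_p(\R)$ with $p\ge2$, and $\psi=\min\{\la v\ra^p,N\}$. Since
$\la v'\ra^2,\la v_*'\ra^2\le E$, we have $\Delta\psi\le2^{1+p/2}(\psi+\psi_*)$. By
\eqref{sym},
\[
\int_{\R}f(t)\psi\dd v\le M_p(f_0)+C\int_0^t\!\int_{\R}f\psi\dd v\dd\tau .
\]
Gronwall's lemma and $N\to\infty$ give $M_p(f(t))\le e^{Ct}M_p(f_0)$. Note that
this uses a bound on the mass of $f$, but none on its energy.

\medskip\noindent{\bf 5.2. Proof of (2).}
For $f,g\in L^1(\R)$ with values in $[0,1]$,
\[
|\Pi^-(f)-\Pi^-(g)|\le|f-g|f_*+g|f_*-g_*|+gg_*\big(|f'-g'|+|f_*'-g_*'|\big).
\]
By \eqref{jac} and $g'g_*'\le\min\{g',g_*'\}$ we have
$\int g'g_*'\dd v_*\dd\sigma\le128\pi M_0(g)$ for every $v$. As $B_n\le n$, the
collision symmetries give
\[
\|Q(f)-Q(g)\|_{L^1}\le C\big(M_0(f)+M_0(g)\big)\|f-g\|_{L^1}.
\]
So the equation $\partial_tf=Q(\bar f)$, with $\bar f=\min\{f_+,1\}$ and $f(0)=f_0$,
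has a local solution in $L^1(\R)$. We take a version that is absolutely continuous
in $t$ for a.e.\ $v$. Since $Q(\bar f)\ge0$ where $f\le0$ and $Q(\bar f)\le0$ where
$f\ge1$, we have $0\le f\le1$. By \eqref{sym} the mass is constant, so the solution
is global. By 5.1 with $p=2$ we may take $\vp=v$ and $\vp=|v|^2$ in \eqref{sym}, so
$f$ is a conservative mild solution.

\medskip\noindent{\bf 5.3. Proof of (3).}
Let $\phi=\vep e^{-|v|}$ with $0<\vep\le1$. Define $S_\vep(f)$ and $P^\pm$ by
replacing $f$ with $f+\phi$ and $1-f$ with $1-f+\phi$ in $S(f)$ and $\Pi^\pm(f)$.
As $y\log y$ is H\"older continuous on $[0,2]$, $S_\vep(f(t))\to S(f(t))$ when
$\vep\to0$. The function $\vp=\log\frac{1-f+\phi}{f+\phi}$ satisfies
$|\vp|\le C_\vep\la v\ra$, so the chain rule and \eqref{sym} give
\[
S_\vep(f(t_2))-S_\vep(f(t_1))=\frac14\int_{t_1}^{t_2}\!\int_\Omega
B_n(\Pi^+-\Pi^-)\log\frac{P^+}{P^-}\dd\mu\dd t .
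\]
We have $P^\pm\ge\Pi^\pm$. If $\Pi^+>\Pi^-$ and $P^+<P^-$, then
\[
(\Pi^+-\Pi^-)\log\frac{P^-}{P^+}\le P^+\log\frac{P^-}{P^+}\le P^--P^+\le P^--\Pi^- ,
\]
and likewise with the signs exchanged. Hence in all cases
\[
(\Pi^+-\Pi^-)\log\frac{P^+}{P^-}+(P^+-\Pi^+)+(P^--\Pi^-)\ge0 .
\]
As $\vep\to0$ the left side tends pointwise to $\Gamma(\Pi^+,\Pi^-)$. The integrals
of $B_n(P^\pm-\Pi^\pm)$ over $[t_1,t_2]\times\Omega$ are equal by symmetry. They
tend to zero by dominated convergence, since
$P^-\le4(f+e^{-|v|})(f_*+e^{-|v_*|})$. Fatou's lemma gives (3).

\end{document}
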